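\documentclass[11pt]{amsart}
\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathsf A}
\newcommand{\K}{\mathsf K}
\newcommand{\G}{\mathcal G}
\newcommand{\Gmax}{\mathcal G_{\max}}
\newcommand{\F}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
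\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\Nb}{\overline N}
\newcommand{\Hy}{\mathfrak H_y}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\RHom}{R\mathcal Hom}

\title{Dolbeault cohomology for matroid building sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng attached a tangent class to every loopless matroid with a building set, and showed that its Hirzebruch genus is the Chow polynomial. We lift this identity from Euler characteristics to cohomology groups.

We construct complexes of coherent sheaves \(\Omega^p_{M,\G}\) on a smooth projective toric variety which represent the exterior powers of the cotangent class. Their cohomology is the Chow ring, placed on the diagonal \(p=q\). They satisfy Serre duality and, in characteristic zero, Kodaira--Akizuki--Nakano vanishing. For the maximal building set they are Cohen--Macaulay sheaves and satisfy Bott vanishing.

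As an application, we prove Bott vanishing theorems for wonderful models over any field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Chow ring, the \(K\)-ring and the Euler characteristic of a de Concini--Procesi wonderful model depend only on the matroid of the arrangement and on the building set \cite{DCP,FY,LLPP}. They can therefore be defined for matroids that come from no arrangement, and they keep much of their geometric behavior there \cite{AHK}. On an actual variety, however, an Euler characteristic is an alternating sum of dimensions, and the Hodge decomposition, duality and vanishing theorems concern the individual cohomology groups. In this paper we construct these groups, for differential forms of every degree, without assuming a realization.

Let \(M\) be a loopless matroid of rank \(d+1\) on \(E\), and let \(\G\) be a building set with \(E\in\G\). Cheng \cite{Cheng} defined a tangent class \(T_{M,\G}\in\K(M,\G)\) and, by a recursion starting from the maximal building set \(\Gmax\), a Hirzebruch class \(\Hy(M,\G)\). The main theorem of that paper states that
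\begin{equation}\label{eq:cheng}
 \Hy(M,\G)=\ch(\lambda_yT_{M,\G}^\vee)\td(T_{M,\G}),
 \qquad
 \chi_{M,\G}(\wedge^pT_{M,\G}^\vee)=(-1)^p\dim\A^p(M,\G)_\Q .
\end{equation}
See \cite{ChengMax} for the case \(\G=\Gmax\), and \cite{CL} for another proof of the second identity. For a complex wonderful model \(W\), that identity holds because \(H^q(W,\Omega^p_W)\) is the \(p\)-th Chow group with complex coefficients when \(q=p\), and is zero otherwise. We show that the same explanation is valid for every matroid.

Fix any field \(\kk\). Let \(X\) be the smooth projective toric variety over \(\kk\) associated with the Boolean building set \(\{S\subseteq E:\cl_M(S)\in\G\}\). It contains the toric variety \(X_{M,\G}\) of the nested-set fan as an open subset, and it is the permutohedral variety when \(\G=\Gmax\). In Section~\ref{sec:forms} we define explicit bounded complexes of coherent sheaves \(\Omega^p_{M,\G}\) on \(X\), with a wedge product. For a vector bundle \(\EE\) on \(X\), put
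\[
 H^{p,q}(\EE):=H^q(X,\Omega^p_{M,\G}\otimes\EE).
\]

\begin{mainthm}\label{thm:main}
For every loopless matroid \(M\) and every building set \(\G\) containing \(E\), the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \textup{(Riemann--Roch.)} For every vector bundle \(\EE\) on \(X\),
\[
 \sum_{p,q}(-1)^q\dim H^{p,q}(\EE)\,y^p
 =\deg_{M,\G}\bigl(\ch(\EE)\ch(\lambda_yT_{M,\G}^\vee)\td(T_{M,\G})\bigr).
\]
\item \textup{(Hodge decomposition.)} We have \(H^{p,q}(\OO)=0\) for \(p\ne q\), and there is an isomorphism of graded rings \(\bigoplus_pH^{p,p}(\OO)\simeq\A(M,\G)\otimes\kk\).
\item \textup{(Serre duality.)} We have \(H^{p,q}(\EE)^\vee\simeq H^{d-p,d-q}(\EE^\vee)\).
\item \textup{(Nef vanishing.)} If \(\LL\) is a nef line bundle on \(X\), then \(H^{p,q}(\LL)=0\) for \(q>p\).
\item \textup{(Kodaira--Akizuki--Nakano vanishing.)} If \(\operatorname{char}\kk=0\) and \(\LL\) is ample on \(X\), then \(H^{p,q}(\LL)=0\) for \(p+q>d\).
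\item \textup{(Bott vanishing.)} If \(\G=\Gmax\), then each \(\Omega^p_{M,\G}\) is a Cohen--Macaulay sheaf, and \(H^{p,q}(\LL)=0\) for all \(q>0\) and all ample \(\LL\) on \(X\).
\end{enumerate}
If \(M\) is realized by \(L\subseteq\kk^E\), then \(\Omega^p_{M,\G}\) is a degeneration of the sheaf of \(p\)-forms on the wonderful model \(W_{L,\G}\subseteq X\), in the sense of Proposition~\ref{prop:limit}.
\end{mainthm}

Thus \(\Hy(M,\G)\) computes Euler characteristics of actual cohomology groups. The second identity in \eqref{eq:cheng} follows by combining (1) for \(\EE=\OO\) with (2), and we do not use it in the proof.

There are also logarithmic forms, which represent the exterior powers of the dual of Cheng's logarithmic tangent class. They are sheaves for every building set.

\begin{mainthm}\label{thm:log}
There are quotient sheaves \(\Omega^p_{M,\G}(\log)\) of \(\Omega^p_X(\log\partial X)\) such that
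\[
 \chi\bigl(X,\Omega^p_{M,\G}(\log)\otimes\EE\bigr)
 =\chi_{M,\G}\bigl(\wedge^p(T^{\log}_{M,\G})^\vee\cdot[\EE]\bigr)
\]
for every vector bundle \(\EE\) on \(X\). If \(\LL\) is nef on \(X\), then
\[
 H^q\bigl(X,\Omega^p_{M,\G}(\log)\otimes\LL\bigr)=0\qquad\text{for all }q>0,
\]
and every global section lifts to \(\Omega^p_X(\log\partial X)\otimes\LL\). If \(\LL\) is nef and big and \(\operatorname{char}\kk=0\), then \(H^q(X,\Omega^p_{M,\G}(\log)\otimes\LL^{-1})=0\) for \(p+q<d\).
\end{mainthm}

Semicontinuity then gives vanishing theorems for wonderful models. No lift to characteristic zero is needed.

\begin{maincor}\label{cor:wonderful}
Let \(W=W_{L,\G}\) be a wonderful model over any field, with boundary divisor \(D\), and let \(\LL\) be nef on \(X\). Then
\[
 H^q(W,\Omega^p_W(\log D)\otimes\LL)=0\quad(q>0),
 \qquad
 H^q(W,\Omega^p_W\otimes\LL)=0\quad(q>p).
\]
If \(\G=\Gmax\) and \(\LL\) is ample on \(X\), then \(H^q(W,\Omega^p_W\otimes\LL)=0\) for all \(q>0\).
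\end{maincor}

The proofs have three main steps. First, we intersect a generic translate of the Bergman fan with the fan of \(X\), and use the resulting cells to turn tropical forms into coherent sheaves. Second, we show that the locus where a fixed set contains no broken circuit of the initial matroid is tropically convex. This gives all the vanishing statements that hold in every characteristic. Third, we derive a Bochner--Kodaira--Nakano identity from the Hodge--Riemann relations for matroids.

The closest earlier work is that of Eur, Fink and Larson \cite{EFL}, who treat \(p=0\). For the maximal building set, \(\Omega^0_{M,\G}\) is the structure sheaf of their tropical initial degeneration. Its Cohen--Macaulay property and the vanishing theorems for line bundles on it are due to them, as is the idea of using it in place of a missing wonderful model. Wang studied the motivic Chern class of a matroid and the signs of Euler characteristics by means of Grothendieck weights \cite{Wang1,Wang2}; the computation in Section~\ref{subsec:HRR} is of that kind. Once the complexes are constructed, part (2) of Theorem~\ref{thm:main} follows from a theorem of Amini and Piquerez \cite{AP1}. The logarithmic vanishing in Corollary~\ref{cor:wonderful} was known for trivial \(\LL\); see \cite{Liu}. For Boolean matroids we recover Danilov's description of \(\Omega^p_X\) and the toric vanishing theorems of \cite{Danilov,Mavlyutov}.

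The results have some limits. Positivity of \(\LL\) is always required on \(X\). The complexes depend on the generic translation, and we prove (5) only in characteristic zero. Finally, Example~\ref{ex:sharp} shows that (6) does not extend to all building sets.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects the results that we quote. Section~\ref{sec:forms} constructs the differential forms and proves the convexity lemma. Section~\ref{sec:package} proves Riemann--Roch, duality and vanishing, and treats the realizable case. Its last subsection records numerical consequences and the example.

\section{Preliminaries}\label{sec:prelim}

We take \(E=\{0,\dots,n\}\) and \(N=\Z^E/\Z(1,\dots,1)\), with coordinate functions \(\epsilon_i\) on \(\Z^E\). We write \(v_S\) for the indicator vector of \(S\subseteq E\) and for its image in \(N\). A cone \(\sigma\) has dimension \(|\sigma|\), relative interior \(\sigma^\circ\), real span \(\spn\sigma\) and lattice \(N_\sigma=N\cap\spn\sigma\). We identify a simplicial cone with its set of rays. Exterior powers of lattices are tensored with \(\kk\).

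\subsection{The ambient toric variety}

Let \(\Sigma\) be the nested-set fan of \((M,\G)\), and let \(\Delta\) be the fan of \(X\). The fan \(\Delta\) is unimodular and projective, and it coarsens the braid fan. Its cones all of whose rays are indexed by flats form the subfan \(\Sigma\) \cite[Remark~3.10]{Cheng}. For \(\tau\in\Delta\), let \(U_\tau\) be the affine chart, \(V(\tau)\) the orbit closure, and \(\OO_\tau=\OO_{V(\tau)}\). The character of \(m\in N^\vee\) is written \(z^m\).

A \emph{braid cone} is a subset of \(N_\R\) defined by inequalities of the form \(x_i\le x_j\). Every convex union of cones of \(\Delta\) is a braid cone. In particular, each \(\tau^\perp\) is spanned by roots \(\epsilon_i-\epsilon_j\).

Let \(\LL\) be a nef line bundle on \(X\) with lattice polytope \(P\), and let \(P^\tau\) be the face on which \(\tau^\circ\) is minimized. Then \(\LL|_{V(\tau)}\) has no higher cohomology, and its sections have the basis \(P^\tau\cap N^\vee\) \cite{CLS}. For \(m\in P\), the normal cone
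\[
 C_m:=\{x\in N_\R: m\text{ minimizes }x\text{ on }P\}
\]
is a convex union of cones of \(\Delta\), and \(m\in P^\tau\) if and only if \(\tau\subseteq C_m\).

\subsection{The tangent class}\label{subsec:tangent}

Let \(F,H\) range over \(\G\setminus\{E\}\), let \(x_F\) be the boundary classes and \(\alpha\) the hyperplane class, and put \(\theta_F=\alpha-\sum_{H\supseteq F}x_H\). Cheng's classes are
\begin{align*}
 T^{\log}_{M,\G}&=(d+1)[\OO(\alpha)]-1+\sum_F\rk(F)\bigl([\OO(\theta_F)]-[\OO(\theta_F+x_F)]\bigr),\\
 T_{M,\G}&=T^{\log}_{M,\G}+\sum_F\bigl([\OO(x_F)]-1\bigr).
\end{align*}
Put \(\Lambda_y=\lambda_y\bigl((T^{\log}_{M,\G})^\vee\bigr)\). Since \(1-[\OO(-x_F)]\) is the class of a toric divisor,
\begin{equation}\label{eq:lambda}
 \lambda_yT_{M,\G}^\vee
 =\Lambda_y\prod_F\frac{1+y[\OO(-x_F)]}{1+y}
 =\Lambda_y\sum_{\eta\in\Sigma}\Bigl(\frac{-y}{1+y}\Bigr)^{|\eta|}[\OO_\eta].
\end{equation}

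The morphism \(\pi:X_{M,\Gmax}\to X_{M,\G}\) is a sequence of blow-ups of orbit closures, and \(\chi_{M,\G}\) is defined as \(\chi_{M,\Gmax}\circ\pi^*\). We use the following facts.
\begin{enumerate}[label=(T\arabic*)]
\item \(\pi^*T^{\log}_{M,\G}=T^{\log}_{M,\Gmax}\) \cite[Proposition~3.9]{Cheng}.
\item \(\chi_{M,\G}(\xi)=\deg_{M,\G}(\ch(\xi)\td(T_{M,\G}))\). This is the case \(y=0\) of \cite[Theorem~4.4]{Cheng}.
\item Let \(\G=\Gmax\), and let \(\mathcal S_M,\mathcal Q_M\in K(X)\) be the tautological classes of \cite{BEST}. Then \(T^{\log}_{M,\G}\) is the restriction of \(\mathcal S_M-1\), and \(\chi_{M,\G}(\xi)=\chi(X,\lambda_{-1}(\mathcal Q_M^\vee)\,\xi)\) for \(\xi\in K(X)\) \cite{ChengMax,LLPP}.
\end{enumerate}

\subsection{Orlik--Solomon algebras}\label{subsec:OS}

Let \(x\in N_\R\) have superlevel sets \(\emptyset=G_0\subsetneq\dots\subsetneq G_k=E\). The \emph{initial matroid} is \(M_x=\bigoplus_i(M|G_i)/G_{i-1}\). It is loopless exactly when \(x\) lies in the support of \(\Sigma\), which is the Bergman fan of \(M\). It takes a constant value \(M_\sigma\) on \(\sigma^\circ\) for each \(\sigma\in\Sigma\). The Bergman fan of \(M_\eta\) is \(\bigcup_{\sigma\supseteq\eta}(\sigma+\spn\eta)\), and \((M_\eta)_x=M_\sigma\) for \(x\in\sigma^\circ+\spn\eta\).

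For \(\rho\subseteq\sigma\) in \(\Sigma\), define
\[
 F^p(\sigma/\rho):=\operatorname{im}\Bigl(\wedge^p\rho^\perp\longrightarrow\prod_{\sigma\subseteq\sigma'\in\Sigma}\wedge^pN_{\sigma'}^\vee\Bigr),
 \qquad F^p(\sigma):=F^p(\sigma/0).
\]
A splitting \(N^\vee=N_\rho^\vee\oplus\rho^\perp\) gives isomorphisms
\begin{equation}\label{eq:split}
 F^\bullet(\sigma)\simeq\wedge^\bullet N_\rho^\vee\otimes F^\bullet(\sigma/\rho),
\end{equation}
compatible for all \(\sigma\supseteq\rho\). We put \(f_y(\sigma)=\sum_p\dim F^p(\sigma)\,y^p\).

The algebra \(F^\bullet(\sigma)\) is the reduced Orlik--Solomon algebra of \(M_\sigma\) \cite{Zharkov}. This holds over every field, because the no-broken-circuit monomials pair unitriangularly with the flags of flats that they generate. Recall that a set \(S\) is \emph{nbc} in a matroid on \(E\) if
\[
 e\notin\cl(\{i\in S:i>e\})\qquad\text{for every }e\in E.
\]
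A matroid with a loop has no nbc sets.

Put \(m_i=\epsilon_i-\epsilon_{i-1}\) and \(m_S=\bigwedge_{i\in S}m_i\) for \(S\subseteq\{1,\dots,n\}\), and order these sets by \(\sum_{i\in S}2^i\). Call \(S\) \emph{standard} for a quotient of \(\wedge^pN^\vee\) if the image of \(m_S\) is not in the span of the earlier monomials. The basis \((m_i)\) differs from \((\epsilon_i-\epsilon_0)\) by a unitriangular matrix. Hence the broken circuit basis theorem \cite[Chapter~3]{OT} says that the standard sets of \(F^\bullet(\sigma)\) are the subsets of \(\{1,\dots,n\}\) that are nbc in \(M_\sigma\).

\subsection{Tropical forms}

Let \(\Nb=\bigsqcup_{\rho\in\Delta}N_\R/\spn\rho\) be the tropical toric variety of \(\Delta\). It is a closed ball with interior \(j:N_\R\hookrightarrow\Nb\), and the closure of \(\tau\in\Delta\) is the cube \(\overline\tau=[0,\infty]^{|\tau|}\).

Fix \(w\in N\) lying in no proper subspace of the form \(\spn\sigma+\spn\tau\) with \(\sigma,\tau\in\Delta\). For \(\rho\subseteq\sigma\) in \(\Delta\), the \emph{stratum} \((\rho,\sigma)\) is the image of \(w+\sigma^\circ\) in \(N_\R/\spn\rho\). A bounded complex of sheaves on \(\Nb\) is \emph{\(w\)-constructible} if it is constructible for these strata.

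The sheaf of tropical \(p\)-forms \(\F^p\) \cite{IKMZ} has stalk \(F^p(\sigma/\rho)\) on the stratum \((\rho,\sigma)\) if \(\sigma\in\Sigma\), and stalk zero otherwise. It is supported on the translate by \(w\) of the canonical compactification of \(\Sigma\), which is a tropical manifold. The next two results hold over \(\Z\) with all groups free, and therefore over \(\kk\).

\begin{theorem}[Amini--Piquerez \cite{AP1}]\label{thm:AP}
We have \(H^q(\Nb,\F^p)=0\) for \(p\ne q\), and \(\bigoplus_pH^p(\Nb,\F^p)\simeq\A(M,\G)\otimes\kk\) as graded rings.
\end{theorem}

\begin{theorem}[Gross--Shokrieh \cite{GS}]\label{thm:GS}
The Verdier dual \(\mathbb D\F^p\) is isomorphic to \(\F^{d-p}[d]\).
\end{theorem}

\section{The differential forms of a building set}\label{sec:forms}

\subsection{A transverse cell decomposition}

Call a pair \((\sigma,\tau)\) of cones of \(\Delta\) \emph{admissible} if \(w+\sigma\) meets \(\tau\). By the choice of \(w\), the cone \(\tau-\sigma\) is then full-dimensional and contains \(w\) in its interior. Thus \(w+\sigma^\circ\) and \(\tau^\circ\) meet transversely. The polyhedron \((w+\sigma)\cap\tau\) has recession cone \(\sigma\cap\tau\in\Delta\).

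The closures of these polyhedra give a finite regular cell decomposition of \(\Nb\). Its cells are indexed by the triples
\[
 c=(\rho,\sigma,\tau),\qquad(\sigma,\tau)\text{ admissible},\quad\rho\subseteq\sigma\cap\tau .
\]
The cell \(c\) is the image of \((w+\sigma^\circ)\cap\tau^\circ\) in \(N_\R/\spn\rho\), and has dimension \(|\sigma|+|\tau|-|\rho|-n\). We write \(\tau(c)=\tau\). This is the smallest cone whose closure contains \(c\).

Far out in the direction of \(\rho\), every cone containing \(\rho\), and every translate of such a cone, is a product with an orthant in \(\spn\rho\). Together with transversality, this identifies a neighborhood of a point of \(c\) with a neighborhood of \((\infty,0,0,0)\) in
\begin{equation}\label{eq:local}
 (0,\infty]^{|\rho|}\times\R^{\dim c}\times N_\R/\spn\sigma\times N_\R/\spn\tau .
\end{equation}
In this chart the strata depend only on the first and third factors, and the cubes \(\overline{\tau'}\) depend only on the last.

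\subsection{From constructible sheaves to coherent sheaves}

A sheaf \(\F\) that is constructible for the cells is given by vector spaces \(\F_c\) and maps \(\F_c\to\F_{c'}\) whenever \(c\) is a face of \(c'\). In that case \(\tau(c)\subseteq\tau(c')\), so there is also a restriction map \(\OO_{\tau(c)}\to\OO_{\tau(c')}\).

\begin{definition}[Differential forms]
Let \(\Psi(\F)\) be the complex of torus-equivariant coherent sheaves on \(X\) with terms
\[
 \Psi(\F)^q:=\bigoplus_{\dim c=q}\F_c\otimes\OO_{\tau(c)}
\]
and the cellular coboundary as differential. We define
\[
 \Omega^p_{M,\G}:=\Psi(\F^p).
\]
\end{definition}

The functor \(\Psi\) is exact, so it extends to the constructible derived category. We regard complexes up to quasi-isomorphism. Passing to the barycentric subdivision does not change \(\Psi(\F)\), and there the simplicial cup product gives maps \(\Psi(\F)\otimes\Psi(\F')\to\Psi(\F\otimes\F')\). This defines the wedge product.

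\begin{lemma}[Weight spaces]\label{lem:weights}
For \(\tau\in\Delta\), and for a nef line bundle \(\LL\) with polytope \(P\),
\begin{align*}
 H^q(U_\tau,\Psi(\F))&=\bigoplus_{m\in\tau^\vee\cap N^\vee}z^m\,H^q\bigl(\overline{\tau\cap m^\perp},\F\bigr),\\
 H^q(X,\Psi(\F)\otimes\LL)&=\bigoplus_{m\in P\cap N^\vee}z^m\,H^q\bigl(\overline{C_m},\F\bigr).
\end{align*}
For \(\LL=\OO\), the identification \(H^\bullet(X,\Psi(\F))=H^\bullet(\Nb,\F)\) respects cup products.
\end{lemma}

\begin{proof}
In both cases the terms of the complex have no higher cohomology, so we may take sections term by term. The character \(z^m\) occurs in \(\OO_{\tau(c)}(U_\tau)\) exactly when \(m\in\tau^\vee\) and \(\tau(c)\subseteq\tau\cap m^\perp\). It occurs in \(H^0(X,\OO_{\tau(c)}\otimes\LL)\) exactly when \(m\in P\) and \(\tau(c)\subseteq C_m\). Each weight space is therefore the cochain complex of \(\F\) on the stated subcomplex.
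\end{proof}

\subsection{Tropical convexity of broken circuits}

\begin{lemma}[Convexity]\label{lem:convex}
For \(S\subseteq\{1,\dots,n\}\), the set
\[
 Z_S:=\{x\in\R^E: S\text{ is nbc in }M_x\}
\]
is closed under adding constants and under coordinatewise minimum.
\end{lemma}

\begin{proof}
For \(e\in E\), put
\[
 J_e(x):=\{i\in E:x_i>x_e\}\cup\{i\in S: i>e,\ x_i\ge x_e\}.
\]
The summand of \(M_x\) containing \(e\) is obtained by contracting \(\{i:x_i>x_e\}\) and restricting to \(\{i:x_i=x_e\}\). Hence \(x\in Z_S\) if and only if \(e\notin\cl_M(J_e(x))\) for every \(e\). Adding a constant does not change \(J_e(x)\).

Let \(x,x'\in Z_S\) and \(u=\min(x,x')\). Given \(e\), we may assume that \(u_e=x_e\). Since \(u\le x\), we have \(J_e(u)\subseteq J_e(x)\), and so \(e\notin\cl_M(J_e(u))\).
\end{proof}

We also write \(Z_S\) for its image in \(N_\R\).

\begin{lemma}[Acyclicity on braid cones]\label{lem:acyclic}
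Let \(C\subseteq N_\R\) be a braid cone. Then \(H^q(C,\F^p)=0\) for \(q>0\). The space \(H^0(C,\F^p)\) is a quotient of \(\wedge^pN^\vee\), and \(S\) is standard for it if and only if \(Z_S\) meets \(C-w\).
\end{lemma}

\begin{proof}
On \(N_\R\), the sheaf \(\F^p\) is a quotient of the constant sheaf \(\wedge^pN^\vee\), so the order on monomials filters it. The graded piece indexed by \(S\) is a quotient of the constant sheaf \(\kk m_S\). By Section~\ref{subsec:OS}, its nonzero stalks lie exactly on \(w+Z_S\). Thus this polyhedral set is closed, and the graded piece is its constant sheaf.

The set \(C-w\) is defined by inequalities \(x_i+w_i\le x_j+w_j\), which are preserved by coordinatewise minimum. By Lemma~\ref{lem:convex}, the intersection \(Z_S\cap(C-w)\) is tropically convex. It is therefore empty or contractible \cite{DS}. So no graded piece has higher cohomology on \(C\), and the sections of the piece indexed by \(S\) are \(0\) or \(\kk m_S\) accordingly.
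\end{proof}

\subsection{Logarithmic forms and the residue complex}

For \(\eta\in\Sigma\), let \(\F^p_\eta\) be the direct image in \(\Nb\) of the restriction of \(\F^p\) to \(N_\R/\spn\eta\). By \eqref{eq:local} there are no higher direct images. The stalk of \(\F^p_\eta\) on \((\rho,\sigma)\) is \(F^p(\sigma/\eta)\) if \(\eta\subseteq\rho\) and \(\sigma\in\Sigma\), and is zero otherwise. Define
\[
 \Omega^p_\eta(\log):=\Psi(\F^p_\eta),
 \qquad
 \Omega^p_{M,\G}(\log):=\Omega^p_0(\log).
\]
Contraction with the ray generators gives a sequence
\begin{equation}\label{eq:residue}
 0\longrightarrow\F^p\longrightarrow\F^p_0\longrightarrow\bigoplus_{|\eta|=1}\F^{p-1}_\eta\longrightarrow\cdots\longrightarrow\bigoplus_{|\eta|=p}\F^0_\eta\longrightarrow0 .
\end{equation}
It is exact. Indeed, sum over \(p\) and omit the first term. By \eqref{eq:split}, the stalk on \((\rho,\sigma)\) is then the tensor product of \(F^\bullet(\sigma/\rho)\) with \(|\rho|\) copies of the surjective contraction \(\wedge^\bullet\kk\to\kk\).

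\begin{proposition}[Logarithmic forms]\label{prop:log}
The complex \(\Omega^p_\eta(\log)\) is a sheaf, and is a quotient of \(\OO_\eta\otimes\wedge^p\eta^\perp\). After twisting by a nef line bundle, it has no higher cohomology and the quotient map is surjective on global sections. Moreover,
\begin{equation}\label{eq:model}
 \Omega^p_{M,\G}\simeq\Bigl[\Omega^p_0(\log)\longrightarrow\bigoplus_{|\eta|=1}\Omega^{p-1}_\eta(\log)\longrightarrow\cdots\longrightarrow\bigoplus_{|\eta|=p}\Omega^0_\eta(\log)\Bigr].
\end{equation}
\end{proposition}

\begin{proof}
Let \(C\) be a convex union of cones of \(\Delta\). If \(\eta\not\subseteq C\), then \(\F^p_\eta\) vanishes on \(\overline C\). Otherwise \eqref{eq:local} gives
\[
 H^q(\overline C,\F^p_\eta)=H^q(C/\eta,\F^p),
\]
where \(C/\eta\) is the image of \(C\) in \(N_\R/\spn\eta\). Apply Lemma~\ref{lem:acyclic} to the matroid \(M_\eta\) and the braid cone \(C+\spn\eta\). By \eqref{eq:split}, the groups that it computes are \(\wedge^\bullet N_\eta^\vee\otimes H^q(C/\eta,\F^\bullet)\). Hence \(H^q(\overline C,\F^p_\eta)\) vanishes for \(q>0\) and is a quotient of \(\wedge^p\eta^\perp\) for \(q=0\).

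By Lemma~\ref{lem:weights}, the functor \(\Psi\) takes the constant sheaf \(\wedge^p\eta^\perp\) on the closure of \(N_\R/\spn\eta\) to \(\OO_\eta\otimes\wedge^p\eta^\perp\). The same lemma, with \(C=\tau\cap m^\perp\) and with \(C=C_m\), now gives the first assertions. Applying \(\Psi\) to \eqref{eq:residue} gives \eqref{eq:model}.
\end{proof}

\section{The Dolbeault package}\label{sec:package}

\subsection{The Riemann--Roch formula}\label{subsec:HRR}

\begin{lemma}[Values on orbit closures]\label{lem:orbit}
For \(\sigma\in\Sigma\), we have \(\chi_{M,\G}(\Lambda_y[\OO_\sigma])=f_y(\sigma)\).
\end{lemma}

\begin{proof}
First let \(\G=\Gmax\). After multiplying by \(1+y\) and using (T3), the claim is that
\[
 \chi\bigl(V(\sigma),\lambda_y(\mathcal S_M^\vee)\,\lambda_{-1}(\mathcal Q_M^\vee)\bigr)
\]
is the Hilbert series of the unreduced Orlik--Solomon algebra of \(M_\sigma\). Both quantities are products over the summands of \(M_\sigma\) \cite[Proposition~5.3]{BEST}, so we may take \(\sigma=0\). Both vanish for matroids with a loop, and both are valuative: the first by \cite[Section~5]{BEST}, and the second because it specializes the Tutte polynomial. By \cite{DF}, it suffices to treat loopless matroids realizable over \(\mathbb C\).

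For these, the first quantity is \((1+y)\sum_p\chi(W,\Omega^p_W(\log D))\,y^p\). The logarithmic Hodge spectral sequence degenerates, and the cohomology of \(W\setminus D\) is the reduced Orlik--Solomon algebra, represented by global logarithmic forms \cite{OT}. This proves the claim.

Setting \(y=0\) shows that \(\chi_{M,\Gmax}\) takes the value \(1\) on every orbit closure. We use this to prove that \(\chi_{M,\Gmax}=\chi_{M,\G}\circ\pi_*\). Consider one blow-up \(b:X'\to X''\) in the factorization of \(\pi\), with center \(Z\) and exceptional divisor \(Z'\). Let \(\chi'\) be a functional on \(K(X')\) with value \(1\) on all orbit closures. By the blow-up formula, \(\ker b_*\) is the image of \(\ker(K(Z')\to K(Z))\). For a toric section \(s:Z\to Z'\), the latter kernel is the image of \(1-s_*b_*\), so it is spanned by differences of classes of orbit closures. Thus \(\chi'\) kills \(\ker b_*\). It follows that \(\chi'=(\chi'b^*)b_*\), and that \(\chi'b^*\) again has value \(1\) on orbit closures. Induction gives the identity.

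Finally, given \(\sigma\in\Sigma\), choose a cone \(\sigma'\) for \(\Gmax\) with \((\sigma')^\circ\subseteq\sigma^\circ\). Then \(\pi_*[\OO_{\sigma'}]=[\OO_\sigma]\) and \(M_{\sigma'}=M_\sigma\). The lemma follows from (T1) and the projection formula.
\end{proof}

The next identity is a \(K\)-theoretic version of the fan displacement rule; compare \cite{FS,Wang1}.

\begin{lemma}[Displacement]\label{lem:displacement}
For \(\eta\in\Delta\) and \(\xi\in K(X)_\Q\),
\[
 \xi\cdot[\OO_\eta]=\sum_{\substack{(\sigma,\tau)\text{ admissible}\\ \sigma\cap\tau=\eta}}(-1)^{|\sigma|+|\tau|-|\eta|-n}\,\chi(V(\tau),\xi)\,[\OO_\sigma].
\]
\end{lemma}

\begin{proof}
Ample line bundles span \(K(X)_\Q\), and the Euler pairing is nondegenerate. So we may take \(\xi\) ample with polytope \(P\), and pair both sides with an ample line bundle with polytope \(Q\).

Lifting \(P^\eta\) by \(0\) and \(Q^\eta\) by \(-w\) gives a mixed subdivision of \(P^\eta+Q^\eta\). Its cells are the sums \(P^\tau+Q^\sigma\), for admissible pairs with \(\eta\subseteq\sigma\cap\tau\). Such a cell has codimension \(|\sigma|+|\tau|-|\eta|-n\). It is interior exactly when the dual cell \((\eta,\sigma,\tau)\) is bounded, that is, when \(\sigma\cap\tau=\eta\). The indicator function of \(P^\eta+Q^\eta\) is the sum of those of the closed interior cells, signed by codimension.

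The spaces \(\sigma^\perp\) and \(\tau^\perp\) are independent and are spanned by roots. Every independent set of roots extends to a basis of \(N^\vee\). Hence each lattice point of \(P^\tau+Q^\sigma\) is uniquely a sum of lattice points of \(P^\tau\) and \(Q^\sigma\). Counting lattice points gives the formula.
\end{proof}

\begin{proposition}[Riemann--Roch]\label{prop:HRR}
For \(\eta\in\Sigma\) and a vector bundle \(\EE\) on \(X\),
\begin{align}
 \sum_p\chi(X,\Omega^p_\eta(\log)\otimes\EE)\,y^p&=(1+y)^{-|\eta|}\chi_{M,\G}\bigl(\Lambda_y[\OO_\eta][\EE]\bigr),\label{eq:HRRlog}\\
 \sum_p\chi(X,\Omega^p_{M,\G}\otimes\EE)\,y^p&=\chi_{M,\G}\bigl(\lambda_yT^\vee_{M,\G}\cdot[\EE]\bigr).\label{eq:HRR}
\end{align}
\end{proposition}

\begin{proof}
By the definition of \(\Psi\) and \eqref{eq:split}, the left side of \eqref{eq:HRRlog} is
\[
 (1+y)^{-|\eta|}\sum_{\substack{(\rho,\sigma,\tau)\\ \eta\subseteq\rho,\ \sigma\in\Sigma}}(-1)^{|\sigma|+|\tau|-|\rho|-n}f_y(\sigma)\,\chi(V(\tau),\EE).
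\]
For fixed \((\sigma,\tau)\), the sum over \(\eta\subseteq\rho\subseteq\sigma\cap\tau\) vanishes unless \(\sigma\cap\tau=\eta\). The class \([\OO_\sigma]\) restricts to zero on \(X_{M,\G}\) when \(\sigma\notin\Sigma\). Lemmas~\ref{lem:orbit} and~\ref{lem:displacement} therefore identify the remaining sum with the right side. Equation \eqref{eq:HRR} follows from \eqref{eq:model} and \eqref{eq:lambda}.
\end{proof}

\subsection{Serre duality}

\begin{proposition}[Verdier duality and Grothendieck duality]\label{prop:duality}
If \(\F\) is \(w\)-constructible, then
\[
 \Psi(\mathbb D\F)\simeq\RHom(\Psi(\F),\omega_X[n]).
\]
\end{proposition}

\begin{proof}
The dualizing complex of the ball \(\Nb\) is \(j_!\kk[n]\). Put \(\F'=\RHom(\F,j_!\kk)\), which is also \(w\)-constructible. The groups \(H^\bullet(\overline\tau,j_!\kk)=H^\bullet_c(\tau,\kk)\) vanish for \(\tau\ne0\). By Lemma~\ref{lem:weights}, \(\Psi(j_!\kk)\) is thus the ideal sheaf of the toric boundary, which is \(\omega_X\). Cup product now gives an equivariant morphism
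\begin{equation}\label{eq:dualmap}
 \Psi(\F')\longrightarrow\RHom(\Psi(\F),\omega_X).
\end{equation}
We check that it is an isomorphism on each weight space over each \(U_\tau\).

Both sides are finite iterated extensions of shifts of the sheaves \(\OO_\gamma\), for \(\gamma\in\Delta\). For the right side, this holds because \(\RHom(\OO_\gamma,\omega_X)\) is a shift of the boundary ideal of \(V(\gamma)\), which is resolved by the \(\OO_{\gamma'}\) with \(\gamma'\supseteq\gamma\). For any such extension, the weight \(m\) part over \(U_\tau\) vanishes unless \(m\in\tau^\vee\). In that case, restriction followed by division by \(z^m\) identifies it with the weight zero part over \(U_{\tau\cap m^\perp}\). So it is enough to treat weight zero.

For an equivariant bounded coherent complex \(\mathcal C\), graded local duality on \(U_\tau\) gives a perfect pairing of weight zero parts
\[
 R\operatorname{Hom}_{U_\tau}(\mathcal C,\omega_X)_0\otimes R\Gamma_{V(\tau)}(U_\tau,\mathcal C)_0
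 \longrightarrow R\Gamma_{V(\tau)}(U_\tau,\omega_X)_0\simeq\kk[-|\tau|].
\]
The local cohomology \(R\Gamma_{V(\tau)}(U_\tau,\OO_\gamma)_0\) is \(\kk\) if \(\gamma=\tau\), and is zero otherwise. For \(\mathcal C=\Psi(\F)\), it is therefore computed by the subcomplex of \(\Psi(\F)|_{U_\tau}\) formed by the cells with \(\tau(c)=\tau\). The union of these cells is \(\tau^+:=(0,\infty]^{|\tau|}\), and their cochains form an ideal for the cup product. Thus \eqref{eq:dualmap} is an isomorphism in weight zero if the cup product
\[
 H^\bullet(\overline\tau,\F')\otimes H^\bullet_c(\tau^+,\F)\longrightarrow H^{|\tau|}_c(\tau^+,j_!\kk)=\kk
\]
is perfect.

In each chart \eqref{eq:local}, the complexes \(\F\), \(\F'\) and \(j_!\kk\) are constant along the last factor. The sets \(\overline\tau\) and \(\tau^+\) correspond to a closed orthant in that factor and to its relative interior. Consequently
\[
 H^\bullet(\overline\tau,\F')=H^\bullet(\tau^+,\F'),
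 \qquad
 \F'|_{\tau^+}=\RHom\bigl(\F|_{\tau^+},(j_!\kk)|_{\tau^+}\bigr).
\]
The pairing is then Verdier duality on the manifold with boundary \(\tau^+\), so it is perfect.
\end{proof}

\subsection{Bott vanishing}

\begin{proposition}[Acyclicity along chains]\label{prop:chain}
Let \(C\) be a convex union of cones of \(\Delta\). Suppose that the flats \(F\in\G\setminus\{E\}\) with \(v_F\in C\) form a chain. Then \(H^q(\overline C,\F^p)=0\) for \(q>0\).
\end{proposition}

\begin{proof}
The statement does not involve the order on \(E\). Relabel \(E\) so that each flat \(F\) in the chain is a final segment. Then \(m_i(v_F)\) is \(1\) for \(i=\min F\) and is \(0\) otherwise. For a subchain \(\eta\), put \(a(\eta)=\{\min F:F\in\eta\}\). The space \(\wedge^{p-|\eta|}\eta^\perp\) has the basis \(m_{S\setminus a(\eta)}\), indexed by the \(p\)-element sets \(S\supseteq a(\eta)\). Each residue map sends the basis element indexed by \(S\) to zero or, up to sign, to the one with the same index.

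By \eqref{eq:residue} and the proof of Proposition~\ref{prop:log}, the groups \(H^\bullet(\overline C,\F^p)\) are the cohomology of the complex
\begin{equation}\label{eq:localcomplex}
 \bigoplus_{\eta\in\Sigma,\ \eta\subseteq C}H^0(C/\eta,\F^{p-|\eta|}),
\end{equation}
with \(\eta\) in degree \(|\eta|\). Filter it by the order on the sets \(S\). By Lemma~\ref{lem:acyclic} for \(M_\eta\) and by \eqref{eq:split}, the set \(S\) contributes to the summand \(\eta\) exactly when
\begin{equation}\label{eq:RS}
 a(\eta)\subseteq S\quad\text{and}\quad Z_S\cap(C-w)\text{ meets }\sigma^\circ\text{ for some }\sigma\in\Sigma\text{ containing }\eta .
\end{equation}
Here we used that \(C\) and \(\sigma\) both contain \(\eta\), so that an intersection point modulo \(\spn\eta\) lifts to \(N_\R\). The subchains satisfying \eqref{eq:RS} form a simplicial complex \(R_S\), possibly with no faces. The graded piece indexed by \(S\) is the augmented cochain complex of \(R_S\), with the empty face in degree zero.

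It is enough to show that the vertices of \(R_S\), if there are any, form a face. Call them \(G_1\subsetneq\dots\subsetneq G_l\). For each \(i\), choose \(x^i\in\R^E\) representing a point as in \eqref{eq:RS} for \(\eta=\{G_i\}\). Then \(x^i+sv_{G_i}\) lies in \(Z_S\cap(C-w)\) for all \(s\ge0\). By Lemma~\ref{lem:convex}, so does
\[
 x(s):=\min_{1\le i\le l}\bigl(x^i+sl\,v_{G_i}+s(l-i)\,v_E\bigr).
\]
Comparing coordinates gives \(x(s)=s(v_{G_1}+\dots+v_{G_l})+O(1)\). For large \(s\), the smallest cone containing \(x(s)\) therefore contains every \(v_{G_i}\). Hence \(\{G_1,\dots,G_l\}\in R_S\).
\end{proof}

\subsection{A Bochner--Kodaira--Nakano identity}

The assertions of this subsection are unaffected by extending \(\Q\) to another field, so we take \(\kk=\R\). Index the rays of \(\Sigma\) by \(i\), with generators \(v_i\) and classes \(x_i\). For a set \(\sigma\) of rays, put
\[
 x_\sigma=\prod_{i\in\sigma}x_i,\qquad A_\sigma=\A(M,\G)_\R/\operatorname{Ann}(x_\sigma).
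\]
This is the Chow ring of the star fan \(\Sigma/\sigma\) if \(\sigma\) is a cone, and is zero otherwise. Let \(e_i\) be exterior variables, with monomials \(e_\rho\) and contractions \(\iota_i\). We quote two results, each valid for \(\Sigma\) and all of its star fans.
\begin{enumerate}[label=(H\arabic*)]
\item An ample class \(\ell\) on \(X\) satisfies hard Lefschetz and the Hodge--Riemann relations on every \(A_\sigma\) \cite{AHK,ADH}.
\item The rule \(m\mapsto\sum_im(v_i)e_i\) induces a quasi-isomorphism from \(F^\bullet(0)\), with zero differential, to \(\bigoplus_\rho A_\rho e_\rho\), with differential \(\sum_ix_i\iota_i\). Here \(A^k_\rho e_\rho\) has degree \(2k+|\rho|\). This is the tropical Deligne resolution \cite{AP2}.
\end{enumerate}

The next lemma is a half-space Lefschetz theorem of the kind studied by Adiprasito and Bj\"orner \cite{AB}. We prove it by adapting the argument of Akizuki and Nakano \cite{AN}.

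\begin{lemma}[Half-space vanishing]\label{lem:half}
Let \(m\) be a linear function that vanishes on no ray of \(\Sigma\), and let \(I\) be the set of rays on which it is positive. The cochain complex
\[
 \bigoplus_{\sigma\in\Sigma,\ \sigma\subseteq I}F^p(\sigma),\qquad\text{with }\sigma\text{ in degree }|\sigma|,
\]
has no cohomology in degrees \(q>d-p\). The same holds for each star fan \(\Sigma/\eta\), with coefficients \(F^p(\sigma/\eta)\) and with \(d-|\eta|\) in place of \(d\).
\end{lemma}

\begin{proof}
We treat \(\Sigma\); the proof for a star fan is identical.

\emph{Step 1: a model for the complex.} Put \(B_\sigma=\bigoplus_\rho A_{\rho\cup\sigma}e_\rho\), with differential \(\sum_ix_i\iota_i\). The rule in (H2) gives maps \(F^\bullet(\sigma)\to B_\sigma\), compatible with restriction. These are quasi-isomorphisms: filter \(B_\sigma\) by \(|\rho\cap\sigma|\), and use \eqref{eq:split} and (H2) for \(\Sigma/\sigma\). We may therefore study the total complex \(\bigoplus_{\sigma\subseteq I}B_\sigma\), in which the total degree corresponds to \(p+q\).

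The terms with \(\rho\cap I=\emptyset\) form a subcomplex. The quotient is acyclic, as one sees by filtering by \(|\rho|\): if \(i\in\rho\cap I\), then adding \(i\) to \(\sigma\) does not change \(A_{\rho\cup\sigma}\). The subcomplex is
\[
 B:=\bigoplus_{\sigma\in\Sigma}A_\sigma e_\sigma,
 \qquad\text{with differential}\quad\sum_{i\notin I}g_i+\sum_{i\in I}r_i ,
\]
where \(g_i=x_i\iota_i\), and \(r_i\) is restriction combined with \(e_i\wedge\). These operators anticommute, except that \(\{g_i,r_i\}:=g_ir_i+r_ig_i=x_i\).

Since \(\sum_im(v_i)x_i=0\), we can write \(\ell=\sum_ia_ix_i\) with \(a_i<0\) for \(i\in I\) and \(a_i>0\) for \(i\notin I\). After rescaling the \(e_i\), the differential becomes the first of the two operators
\[
 \delta=\sum_{i\notin I}\sqrt{a_i}\,g_i+\sum_{i\in I}\sqrt{-a_i}\,r_i,
 \qquad
 \delta'=-\sum_{i\notin I}\sqrt{a_i}\,r_i+\sum_{i\in I}\sqrt{-a_i}\,g_i .
\]
If \(\mathsf L\) denotes multiplication by \(\ell\), then
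\begin{equation}\label{eq:curvature}
 \{\delta,\delta'\}=-\mathsf L .
\end{equation}

\emph{Step 2: the Hodge metric.} Let \(\mathsf H\) act on \(A^k_\sigma e_\sigma\) by \(2k+|\sigma|-d\). By hard Lefschetz, \(\mathsf L\) and \(\mathsf H\) extend to an \(\mathfrak{sl}_2\)-triple with \([\mathsf L,\mathsf N]=\mathsf H\). Define a bilinear form \(Q\) on \(B\), with distinct \(\sigma\) orthogonal, by
\[
 Q(ue_\sigma,u'e_\sigma)=(-1)^k\deg(uu'x_\sigma)\qquad\text{for }u\in A^k_\sigma .
\]
The Weil element \(\mathsf w=\exp(\mathsf L)\exp(-\mathsf N)\exp(\mathsf L)\) sends \(\mathsf L^ju/j!\) to \((-1)^j\mathsf L^{s-j}u/(s-j)!\) when \(u\) is primitive of weight \(-s\). By the Hodge--Riemann relations, \(\langle b,b'\rangle:=Q(b,\mathsf wb')\) is a positive definite inner product.

The definitions give \(Q(r_ib,b')=Q(b,g_ib')\) and \(Q(g_ib,b')=-Q(b,r_ib')\). The adjoints for the inner product are therefore
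\[
 \delta^*=\mathsf w^{-1}\delta'\mathsf w,\qquad(\delta')^*=-\mathsf w^{-1}\delta\,\mathsf w .
\]
Each of \(\delta,\delta'\) has weight one and commutes with \(\mathsf L\), so it generates a standard representation of \(\mathfrak{sl}_2\) in \(\operatorname{End}(B)\), or is zero. Hence \(\delta^*=[\mathsf N,\delta']\) and \((\delta')^*=-[\mathsf N,\delta]\). Applying \([\mathsf N,-]\) to \eqref{eq:curvature} gives
\[
 \{\delta,\delta^*\}=\{\delta',(\delta')^*\}+\mathsf H .
\]
In total degree greater than \(d\), the right side is positive definite. So \((B,\delta)\) has no harmonic elements, and no cohomology, in those degrees.
\end{proof}

\begin{proposition}[Vanishing on pointed cones]\label{prop:pointed}
Let \(\operatorname{char}\kk=0\) and \(\eta\in\Sigma\). Let \(C\supseteq\eta\) be a convex union of cones of \(\Delta\) such that \(C/\eta\) contains no line. Then
\[
 H^q_c(C/\eta,\F^p)=0\qquad\text{for }p+q>d-|\eta| .
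\]
\end{proposition}

\begin{proof}
We take \(\eta=0\); in general one argues in the same way in \(N_\R/\spn\eta\). The groups are computed by cellular cochains on all the nonempty polyhedra \((w+\sigma)\cap\gamma\), where \(\sigma\in\Sigma\) and \(\gamma\) is a face of \(C\). These intersections are transverse. Choose a generic linear function \(m\) that is positive on \(C\setminus\{0\}\). It attains its minimum on each polyhedron at a single vertex. Filter the cochain complex by the value of this minimum.

At a vertex \(v=(w+\sigma)\cap\gamma\), we have \(N_\R=\spn\sigma\oplus\spn\gamma\). The polyhedra containing \(v\) are indexed by all pairs \(\sigma'\supseteq\sigma\) and \(\gamma'\supseteq\gamma\), and their tangent cones are the products \((\sigma'/\sigma)\times(\gamma'/\gamma)\). The minimum occurs at \(v\) exactly when \(m\) is positive on the rays of both factors. So the graded piece at \(v\) is a tensor product of two complexes.

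By \eqref{eq:split}, the first is \(\wedge^\bullet N_\sigma^\vee\) tensored with the complex of Lemma~\ref{lem:half} for \(\Sigma/\sigma\). Its cohomology satisfies \(p+q\le|\sigma|+(d-|\sigma|)=d\). The second is the augmented cochain complex of the faces of a polytope, a cross-section of \(C/\gamma\), that lie in an open half-space. The union of these faces is empty or contractible, so this complex has cohomology only in degree zero. The proposition follows.
\end{proof}

\subsection{The realizable case}

Let \(L\subseteq\kk^E\) realize \(M\), and put \(W=W_{L,\G}\). Write \(t^x\) for the cocharacter of the torus associated with \(x\in N\). For \(x\in\sigma^\circ\) with \(\sigma\in\Sigma\), the linear space \(L_\sigma=\lim_{t\to0}t^{-x}L\) realizes \(M_\sigma\). The intersection \(L_\sigma^\circ\) of \(\mathbb P(L_\sigma)\) with the torus is invariant under the subtorus with cocharacter lattice \(N_\sigma\). If \(\sigma\) is maximal, it is a coset of that subtorus.

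The variety \(W\) meets the toric boundary transversely, and \(L_\eta^\circ\) projects onto the open stratum of \(D_\eta=W\cap V(\eta)\). In particular, the sheaf \(\Omega^p_{D_\eta}(\log)\) of forms with logarithmic poles along the boundary of \(D_\eta\) is a quotient of \(\OO_\eta\otimes\wedge^p\eta^\perp\).

\begin{proposition}[Flat limits]\label{prop:limit}
The flat limit of the quotient sheaves \(t^w\cdot\Omega^p_{D_\eta}(\log)\), as \(t\to0\), is \(\Omega^p_\eta(\log)\). Consequently, there is a bounded complex of coherent sheaves on \(X\times\operatorname{Spec}\kk[[t]]\), flat over \(\kk[[t]]\), with generic fiber \(t^w\cdot\Omega^p_W\) and special fiber \(\Omega^p_{M,\G}\).
\end{proposition}

\begin{proof}
We first show that every relation of the flat limit holds in \(\Omega^p_\eta(\log)\). Let \(\tau\supseteq\eta\), and let
\[
 \beta=\sum_{m\in\tau^\vee\cap\eta^\perp}z^m\beta_m(t),\qquad\beta_m(t)\in\wedge^p\eta^\perp\otimes\kk[[t]],
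\]
be a form that vanishes on \(t^wD_\eta\), and hence on \(t^wL_\eta^\circ\). By Lemma~\ref{lem:weights}, we must show that \(\beta_m(0)\) vanishes in \(F^p(\sigma/\eta)\) for every cell \((\eta,\sigma,\gamma)\) with \(\sigma\in\Sigma\) and \(\gamma\subseteq\tau\cap m^\perp\).

Choose a rational point \(x\in(w+\sigma^\circ)\cap\gamma^\circ\), and adjoin a root of \(t\) if necessary. The form \(\sum_mt^{m(x)}z^m\beta_m(t)\) vanishes on \(t^{w-x}L_\eta^\circ\). This family of open subsets of linear spaces extends smoothly over \(t=0\), with special fiber \(L_\sigma^\circ\). Therefore
\[
 \sum_{m\in\gamma^\perp}z^m\beta_m(0)=0\qquad\text{on }L_\sigma^\circ .
\]
By transversality, distinct \(m\in\gamma^\perp\) have distinct restrictions to \(N_\sigma\). The summands thus have different weights for a torus acting on \(L_\sigma^\circ\), and each \(\beta_m(0)\) vanishes on \(L_\sigma^\circ\). Being translation invariant, it also vanishes on the further limits \(L^\circ_{\sigma'}\) for maximal \(\sigma'\supseteq\sigma\). This says that it vanishes in each \(\wedge^pN_{\sigma'}^\vee\), as required.

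So the flat limit surjects onto \(\Omega^p_\eta(\log)\). On \(W\), the functional \(\chi_{M,\G}\) is the usual Euler characteristic and \(T^{\log}_{M,\G}=[T_W(-\log D)]\). Also, \(\Omega^1_W(\log D)|_{D_\eta}\) is an extension of \(\OO^{|\eta|}\) by \(\Omega^1_{D_\eta}(\log)\). By \eqref{eq:HRRlog}, the source and target of the surjection have the same Hilbert polynomial, so it is an isomorphism.

Finally, \(\Omega^p_W\) is resolved by its residue complex \(\bigoplus_\eta\Omega^{p-|\eta|}_{D_\eta}(\log)\). This is a quotient of the torus-invariant complex \(\bigoplus_{\eta\in\Sigma}\OO_\eta\otimes\wedge^{p-|\eta|}\eta^\perp\). Its differentials therefore pass to the flat extensions of its translated terms, and the special fiber is \eqref{eq:model}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is \eqref{eq:HRR} together with (T2). Part (2) follows from Lemma~\ref{lem:weights} and Theorem~\ref{thm:AP}. Proposition~\ref{prop:duality} and Theorem~\ref{thm:GS} give
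\begin{equation}\label{eq:selfdual}
 \RHom(\Omega^p_{M,\G},\omega_X[n])\simeq\Omega^{d-p}_{M,\G}[d],
\end{equation}
and (3) follows from Serre duality on \(X\). For (4), twist \eqref{eq:model} by \(\LL\). The terms lie in degrees at most \(p\), and they have no higher cohomology by Proposition~\ref{prop:log}.

If \(\LL\) is ample, each \(C_m\) is a cone \(\tau\in\Delta\). The cube \(\overline\tau\) is stratified by the pointed cones \(\tau/\eta\) with \(\eta\subseteq\tau\), and \(\F^p\) vanishes on those with \(\eta\notin\Sigma\). Proposition~\ref{prop:pointed} and Lemma~\ref{lem:weights} give (5).

If \(\G=\Gmax\), every cone of \(\Delta\) satisfies the hypothesis of Proposition~\ref{prop:chain}. By Lemma~\ref{lem:weights}, each \(\Omega^p_{M,\G}\) is then a sheaf, and its ample twists have no higher cohomology. By \eqref{eq:selfdual}, it is Cohen--Macaulay of dimension \(d\). This proves (6). The last assertion is Proposition~\ref{prop:limit}.
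\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Since \(\Omega^p_X(\log\partial X)=\OO_X\otimes\wedge^pN^\vee\), all but the last statement follow from Propositions~\ref{prop:log} and~\ref{prop:HRR} with \(\eta=0\).

We have \(\F^p_0=Rj_*j^*\F^p\), so \(\mathbb D\F^p_0=j_!j^*\F^{d-p}[d]\). Proposition~\ref{prop:duality} and Lemma~\ref{lem:weights} give
\[
 H^q\bigl(X,\Omega^p_{M,\G}(\log)\otimes\LL^{-1}\bigr)^\vee\simeq\bigoplus_{m\in P\cap N^\vee}H_c^{d-q}(C_m,\F^{d-p}).
\]
If \(\LL\) is big, no \(C_m\) contains a line. By Proposition~\ref{prop:pointed}, the right side then vanishes for \(p+q<d\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wonderful}]
Translation by the torus preserves the isomorphism class of \(\LL\). Apply upper semicontinuity to the families of Proposition~\ref{prop:limit}, and use Theorem~\ref{thm:log} and parts (4) and (6) of Theorem~\ref{thm:main}.
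\end{proof}

\begin{remark}
Logarithmic forms pull back to logarithmic forms under \(W_{L,\Gmax}\to W_{L,\G}\), and pullback preserves the cohomology of vector bundles. The first vanishing in Corollary~\ref{cor:wonderful} therefore holds for any line bundle on \(W_{L,\G}\) whose pullback extends to a nef line bundle on the permutohedral variety. This includes the nonnegative powers of \(\omega_W(D)\), which comes from the nef line bundle \(\det\mathcal Q_M\).
\end{remark}

\subsection{Numerical consequences and an example}

By \eqref{eq:cheng}, the coefficients of \(\deg_{M,\G}\Hy(M,\G)\) alternate in sign. The vanishing theorems determine the signs after a twist.

\begin{corollary}[Twisted Hirzebruch genera]
Let \(M\) be any loopless matroid, and let \(\LL\) be nef on \(X\) with polytope \(P\). Then
\[
 \chi_{M,\G}\bigl(\lambda_y((T^{\log}_{M,\G})^\vee)\cdot[\LL]\bigr)
 =\sum_{m\in P\cap N^\vee}\ \sum_{S:\ Z_S\cap(C_m-w)\ne\emptyset}y^{|S|}.
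\]
If \(\G=\Gmax\) and \(\LL\) is ample on \(X\), then \(\deg_{M,\G}(\ch(\LL)\,\Hy(M,\G))\) has nonnegative integer coefficients.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:log}, the coefficient of \(y^p\) on the left is \(\dim H^0(X,\Omega^p_{M,\G}(\log)\otimes\LL)\). Lemmas~\ref{lem:weights} and~\ref{lem:acyclic} show that the forms \(z^mm_S\) indexed on the right, with \(|S|=p\), are a basis of this space. The second assertion follows from \eqref{eq:cheng} and parts (1) and (6) of Theorem~\ref{thm:main}.
\end{proof}

\begin{example}[Two transverse planes in \(\mathbb P^4\)]\label{ex:sharp}
Let \(M\) be the uniform matroid of rank five on \(\{0,\dots,5\}\), so that \(d=4\). Let \(\G\) consist of the singletons, \(F=\{1,2\}\), \(G=\{3,4\}\) and \(E\). Choose \(w\) in the interior of the maximal cone \(\tau\in\Delta\) with rays indexed by
\[
 \{1\},\quad F,\quad\{3\},\quad G,\quad\{1,2,3,4,5\}.
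\]
The first four sets are flats. The complex \eqref{eq:localcomplex} computes \(H^\bullet(\overline\tau,\F^3)\), since its derivation did not use the chain hypothesis. Because \(w\in\tau^\circ\), its summands are the spaces \(F^{3-|\eta|}(\eta/\eta)\).

For \(\eta=0\), the summand has dimension \(\binom53=10\). Each of the four rays contributes \(6\). The pair \(\{F,G\}\) contributes \(2\), and the other five pairs contribute \(3\) each. Each of the four triples contributes \(1\). The Euler characteristic is
\[
 10-24+17-4=-1 .
\]
In characteristic zero, the cohomology vanishes in degrees greater than one by Proposition~\ref{prop:pointed}. Hence \(H^1(\overline\tau,\F^3)\ne0\). By Lemma~\ref{lem:weights}, the complex \(\Omega^3_{M,\G}\) is not a sheaf, and \(H^{3,1}(\LL)\ne0\) for every ample \(\LL\). Thus part (6) of Theorem~\ref{thm:main} fails for this building set and this \(w\), and the range \(p+q>d\) in part (5) is sharp even among groups with \(q>0\).
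\end{example}

\begin{thebibliography}{BEST23}

\bibitem[AB14]{AB} K. Adiprasito and A. Bj\"orner, \emph{Filtered geometric lattices and Lefschetz section theorems over the tropical semiring}, preprint, 2014.

\bibitem[AHK18]{AHK} K. Adiprasito, J. Huh and E. Katz, \emph{Hodge theory for combinatorial geometries}, Ann. of Math. 188 (2018).

\bibitem[AN54]{AN} Y. Akizuki and S. Nakano, \emph{Note on Kodaira--Spencer's proof of Lefschetz theorems}, Proc. Japan Acad. 30 (1954).

\bibitem[AP24a]{AP1} O. Amini and M. Piquerez, \emph{Tropical Feichtner--Yuzvinsky and positivity criterion for fans}, preprint, 2024.

\bibitem[AP24b]{AP2} O. Amini and M. Piquerez, \emph{Homological smoothness and Deligne resolution for tropical fans}, preprint, 2024.

\bibitem[ADH23]{ADH} F. Ardila, G. Denham and J. Huh, \emph{Lagrangian geometry of matroids}, J. Amer. Math. Soc. 36 (2023).

\bibitem[BEST23]{BEST} A. Berget, C. Eur, H. Spink and D. Tseng, \emph{Tautological classes of matroids}, Invent. Math. 233 (2023).

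\bibitem[Che25]{ChengMax} R. Cheng, \emph{On the tangent bundle and the divisor theory of a general matroid}, preprint, 2025.

\bibitem[Che26]{Cheng} R. Cheng, \emph{Tangent classes for matroid building sets}, arXiv:2606.22650.

\bibitem[CL26]{CL} R. Cheng and S. Liu, \emph{Tangent classes of matroids and wonderful compactifications}, with an appendix by G. Gao and S. Liu, arXiv:2607.05835.

\bibitem[CLS11]{CLS} D. Cox, J. Little and H. Schenck, \emph{Toric varieties}, Amer. Math. Soc., 2011.

\bibitem[Dan78]{Danilov} V. I. Danilov, \emph{The geometry of toric varieties}, Russian Math. Surveys 33 (1978).

\bibitem[DP95]{DCP} C. De Concini and C. Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. 1 (1995).

\bibitem[DF10]{DF} H. Derksen and A. Fink, \emph{Valuative invariants for polymatroids}, Adv. Math. 225 (2010).

\bibitem[DS04]{DS} M. Develin and B. Sturmfels, \emph{Tropical convexity}, Doc. Math. 9 (2004).

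\bibitem[EFL25]{EFL} C. Eur, A. Fink and M. Larson, \emph{Vanishing theorems for combinatorial geometries}, preprint, 2025.

\bibitem[FY04]{FY} E. M. Feichtner and S. Yuzvinsky, \emph{Chow rings of toric varieties defined by atomic lattices}, Invent. Math. 155 (2004).

\bibitem[FS97]{FS} W. Fulton and B. Sturmfels, \emph{Intersection theory on toric varieties}, Topology 36 (1997).

\bibitem[GS23]{GS} A. Gross and F. Shokrieh, \emph{A sheaf-theoretic approach to tropical homology}, J. Algebra 635 (2023).

\bibitem[IKMZ19]{IKMZ} I. Itenberg, L. Katzarkov, G. Mikhalkin and I. Zharkov, \emph{Tropical homology}, Math. Ann. 374 (2019).

\bibitem[LLPP24]{LLPP} M. Larson, S. Li, S. Payne and N. Proudfoot, \emph{\(K\)-rings of wonderful varieties and matroids}, Adv. Math. 441 (2024).

\bibitem[Liu25]{Liu} R. Liu, \emph{Vanishing theorems on wonderful varieties}, preprint, 2025.

\bibitem[Mav08]{Mavlyutov} A. Mavlyutov, \emph{Cohomology of rational forms and a vanishing theorem on toric varieties}, J. Reine Angew. Math. 615 (2008).

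\bibitem[OT92]{OT} P. Orlik and H. Terao, \emph{Arrangements of hyperplanes}, Springer, 1992.

\bibitem[Wan26a]{Wang1} Y. Wang, \emph{Grothendieck weights on permutohedral varieties and matroids}, arXiv:2605.09762.

\bibitem[Wan26b]{Wang2} Y. Wang, \emph{Grothendieck weights and \(K\)-theoretic positivity for matroids}, arXiv:2608.09844.

\bibitem[Zha13]{Zharkov} I. Zharkov, \emph{The Orlik--Solomon algebra and the Bergman fan of a matroid}, J. G\"okova Geom. Topol. 7 (2013).

\end{thebibliography}

\end{document}
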